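# Exact all-band phase boundary and first-order topological transition in a superradiant Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Fermi gas with cavity-induced spin–orbit coupling can be superradiant and topological at once. The boundary of this state depends on many Bloch bands, and has so far been located numerically and described as a continuous gap closing. We treat the non-interacting continuum model with no band truncation, for every lattice depth $V$, Raman amplitude $M\neq0$ and Zeeman field $m$. We prove that the half-filled gas is an insulator except on one analytic surface $|m|=m_*(V,M)$, below which it is topological. The critical field increases strictly with $|M|$ and decreases strictly with $V$. In recoil units it lies within $3V$ of $1/2+M^2/2V$ for $V>0$, and it is infinite for $V\le0$. We then derive a criterion, including photon loss and the dispersive shift, under which cavity feedback destabilizes all gapped steady states near the gap closing. Without a dispersive shift the criterion always holds. The topological transition is then first order and bistable, and the photon number jumps.

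## I. Introduction

Raman lasers give neutral atoms a spin–orbit coupling and thereby access to topological bands. A simple example is the one-dimensional optical Raman lattice, in which the Raman field is odd about each site [1]. It has been realized with ultracold fermions [2].

Inside a cavity, the light also responds to the atoms [3]. Superradiant self-organization has been observed with bosons [4] and fermions [5], and a cavity mode has generated spin–orbit coupling in a condensate [6].

Pan *et al.* predicted that a cavity-generated Raman lattice turns a half-filled Fermi gas into a topological superradiant (TSR) state [7]. Yu *et al.* studied its transition to the trivial superradiant (SR) state [8]. They found numerically that interband coupling drives the transition, and that three bands are needed to reproduce the boundary even qualitatively. They described the transition as second order, with a peak in the derivative of the photon number. These calculations cover selected parameters. They do not exclude further gap closings, band overlap or a reversal of the interband effect at strong coupling, and they do not resolve the singularity behind the peak. We know of no later analytic treatment of this boundary with all bands retained.

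In this work, we reduce the all-band problem to two energy levels of a single lattice cell. Their difference decides both whether the gas is insulating and whether it is topological. We prove that this difference is strictly monotone in every parameter, and we bound its zero explicitly. The monotonicity proof adapts Ginibre's duplication method for ferromagnets [9]. Related positivity methods have been applied to Schrödinger operators [10] and to the Rabi model [11].

We then turn to the cavity feedback. It is known that a collective mode coupled to a divergent susceptibility can make a transition discontinuous. This is the Larkin–Pikin mechanism [12]. Discontinuous transitions occur in Ising chains coupled to closed or lossy cavities [13,14], and Hörmann has given a general account for closed Dicke models with one linear coupling [15]. Our monotonicity result supplies the hypothesis that this mechanism needs along the entire SR–TSR boundary. We also treat a lossy field that changes both the Raman amplitude and the lattice depth. These two changes act on the gap in opposite directions, so a separate criterion is needed.

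Section II defines the model. Section III derives the phase boundary, the back-action and their robustness. Section IV summarizes the results and their limits.

## II. Model

We use the non-interacting model of Refs. [7,8], with $N\to\infty$ atoms, one atom per site, and a mean-field cavity amplitude $\alpha=\sqrt N a$. Energies are in units of the recoil energy. Put $y=k_0x-\pi/2$, $s=\sin y$ and $\psi=(u,w)=(\psi_\downarrow,\psi_\uparrow)$. The single-particle Hamiltonian is

$$
h=-\partial_y^2+Vs^2-mZ-MsX,\qquad V=V_0+\xi|a|^2,\quad M=2\eta\,\mathrm{Re}\,a . \tag{1}
$$

Here $X$ and $Z$ are Pauli matrices acting on $(u,w)$. The field and the atomic density matrix obey

$$
i\dot a=(\delta_0+\xi\langle s^2\rangle-i\kappa)a-\eta\langle sX\rangle,\qquad i\dot\rho=[h,\rho], \tag{2}
$$

where averages are per atom and $\kappa\ge0$ is the loss rate. In the notation of Ref. [8], $m=m_z$, $\eta=\sqrt N\eta_A$, $\xi=N\xi_A\ge0$ and $\delta_0=-\Delta_A>0$.

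A *steady state* is a stationary solution of Eq. (2) with the atoms in the half-filled ground state of $h$. Spin rotations reverse the signs of $M$ and $m$, so we take both nonnegative.

The Hamiltonian commutes with

$$
(\mathcal T\psi)(y)=Z\psi(y+\pi),\qquad (\mathcal P\psi)(y)=Z\psi(-y).
$$

The Bloch bands $E_1(q)\le E_2(q)\le\dots$ are defined by $\mathcal T\psi=e^{iq}\psi$, with $q$ taken modulo $2\pi$. Each band holds one atom per site.

For an isolated band, the Zak phase $\gamma$ measured from a site is $0$ or $\pi$. The number $e^{i\gamma}$ is the product of the $\mathcal P$ parities at $q=0$ and $q=\pi$ [16]. For $M\neq0$, we call the state TSR if the lowest band has $\gamma=\pi$ and SR if it has $\gamma=0$. In the single-band model, $\gamma/\pi$ is the winding number of Refs. [1,8] modulo 2.

## III. Topological superradiance with all bands retained

### A. Bulk gap and topological phase transition

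Consider the cell $I=(-\pi/2,\pi/2)$. Its sector $\mathcal P=\pm$ is a problem on $J=(0,\pi/2)$ with

$$
u'(0)=w(0)=0\quad(+),\qquad u(0)=w'(0)=0\quad(-).
$$

Impose Neumann (N) or Dirichlet (D) conditions on both components at $\pi/2$. Denote the lowest levels by $E_N^\pm$ and $E_D^\pm$, and their states, normalized on $I$, by $\psi_N^\pm$ and $\psi_D^\pm$. Define

$$
\Delta(V,M,m)=\tfrac12\,(E_N^--E_D^+). \tag{3}
$$

**Result 1.** *Let $M>0$, $m\ge0$ and $V\in\mathbb R$. If $\Delta\neq0$, then $\max E_1<\min E_2$. The state is TSR for $\Delta<0$ and SR for $\Delta>0$. If $\Delta=0$, the two bands meet only at $q=\pi$, in a Dirac cone with nonzero velocity.*

We need three standard positivity facts. Let $W$ be a bounded real symmetric matrix potential whose off-diagonal entries are nonpositive and link all components. Give each component a Neumann or Dirichlet condition on each side of an interval or polygon. We then call $-\nabla^2+W$ *cooperative*. The Perron–Frobenius theorem [17] and the maximum principle give the following.

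- **(P1)** The lowest level is simple, and its eigenfunction can be chosen positive in every component.
- **(P2)** At energies below that level, nonnegative sources and Dirichlet data produce a nonnegative solution.
- **(P3)** On an interval, a nonzero component of a nonnegative solution has nonzero derivative at any endpoint where it vanishes.

For $M>0$, the four problems on $J$ are cooperative. Their ground states are therefore positive on $J$, and $\Delta$ is analytic.

For $m>0$, $h$ is also cooperative on all of $I$ in the basis $(u\pm w)/\sqrt2$. Since $\mathcal P$ preserves positivity in this basis, the ground state of the cell is even. For $m=0$, the matrix $X$ exchanges the two sectors. Hence

$$
E_N^+\le E_N^-,\qquad E_N^+<E_D^+\le E_D^-,\qquad \Delta|_{m=0}<0. \tag{4}
$$

*Reduction to the cell.* Split a function on $I$ into its parts $\psi_\pm$ of definite parity. The Bloch condition $Z\psi(\pi/2)=e^{iq}\psi(-\pi/2)$ is equivalent to

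$$
\psi_+(\pi/2)=\cos(q/2)\,\phi,\qquad \psi_-(\pi/2)=i\sin(q/2)\,\phi,\qquad \phi\in\mathbb C^2. \tag{5}
$$

The spectrum at $q=0$ thus consists of the $(N,+)$ and $(D,-)$ levels, and its lowest state is even. The spectrum at $q=\pi$ consists of the $(D,+)$ and $(N,-)$ levels. Its lowest state is odd for $\Delta<0$ and even for $\Delta>0$. This gives the stated Zak phases once the gap is established.

Two variational bounds hold for every $q$:

$$
E_1(q)\le E_D^+\ \ \text{(strictly if } q\ne\pi),\qquad E_2(q)\ge E_N^-. \tag{6}
$$

For the first bound, use $\psi_D^+$ as a trial state. Equality would make it a Bloch eigenfunction. Its derivatives obey $\psi'(-\pi/2)=-Z\psi'(\pi/2)\neq0$, which forces $q=\pi$.

For the second, choose a combination of the two lowest Bloch states with $u(0)=0$. Its restriction to either half-cell is, up to reflection, a trial function for the $(N,-)$ problem.

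Equation (6) proves that the gap is open for $\Delta>0$. For $\Delta=0$, it shows that the bands meet only at $q=\pi$.

*The gap for $\Delta<0$.* For $E<E_D^+$, define real symmetric $2\times2$ matrices $\Lambda_\pm(E)$ by $\psi'(\pi/2)=\Lambda_\pm\psi(\pi/2)$, where $\psi$ solves $h\psi=E\psi$ in sector $\pm$. Then $\phi^\dagger\Lambda_\pm\phi$ is the minimum of the quadratic form of $h-E$ on $J$ with boundary value $\phi$. The constraint is $w(0)=0$ for $+$ and $u(0)=0$ for $-$.

Any function obeying Eq. (5) is a solution of $h\psi=E\psi$ plus a function vanishing at $\pm\pi/2$. The two parts are orthogonal in the form of $h-E$. The form is positive definite on the second part. On the first it equals $2\phi^\dagger\Lambda_q\phi$, where

$$
\Lambda_q=\cos^2(q/2)\,\Lambda_++\sin^2(q/2)\,\Lambda_- . \tag{7}
$$

Consequently, $E_1(q)\ge E$ implies $\Lambda_q\ge0$, and $E_2(q)\le E$ implies $\Lambda_q\le0$. The matrices have two further properties.

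(i) *The off-diagonal entries of $\Lambda_\pm$ are negative.* The solution with boundary value $(1,0)$ is nonnegative by (P2). Its component $w$ is not identically zero, because $M>0$. So $w'(\pi/2)<0$ by (P3).

(ii) *The difference $\Lambda_--\Lambda_+$ is indefinite.* Take the solution with $\psi(0)=0$ and $\psi'(0)=(1,0)$, and let $\phi=\psi(\pi/2)$. This function is the minimizer in sector $-$. It is admissible in sector $+$, but is not the minimizer there because $u'(0)\ne0$. Hence $\phi^\dagger(\Lambda_--\Lambda_+)\phi>0$. Starting from $\psi'(0)=(0,1)$ gives the opposite sign.

Now let $\Delta<0$ and $E=\max E_1=E_1(q)$. Equation (6) and $E_1(\pi)=E_N^-$ give $E<E_D^+$. Suppose that $E_2(q')\le E$ for some $q'$. Then $\Lambda_q\ge0\ge\Lambda_{q'}$. The difference $\Lambda_q-\Lambda_{q'}$ is semidefinite and is a multiple of $\Lambda_--\Lambda_+$, so it vanishes by (ii). This forces $\Lambda_q=0$, contradicting (i). The gap is therefore open.

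*The Dirac cone.* At $\Delta=0$, the Wronskian

$$
v=\psi_D^+\cdot(\psi_N^-)'-(\psi_D^+)'\cdot\psi_N^-
$$

is independent of $y$. Evaluating it at $\pi/2$ and using (P3) gives $v>0$. Integrating it over $I$ gives $\langle\psi_D^+|\partial_y\psi_N^-\rangle=\pi v/2$.

Setting $q=\pi+k$ amounts to replacing $-i\partial_y$ by $-i\partial_y+k/\pi$. Degenerate perturbation theory then yields $E_{1,2}=E_D^+\mp v|k|+O(k^2)$. This completes the proof of Result 1.

### B. Feedback between the atoms and the cavity

We first determine how the light moves $\Delta$, and then how the vanishing of $\Delta$ acts on the light.

#### 1. Interband coupling to all orders

For $V>0$, let $[\epsilon_0,\epsilon_1]$ be the lowest band of the scalar operator $-\partial_y^2+Vs^2$. Put $m_c(V)=(\epsilon_1-\epsilon_0)/2$. This field separates the metal from the polarized insulator at $M=0$.

**Result 2.** *For $m,M>0$ and every real $V$,*

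$$
\partial_m\Delta>0,\qquad \partial_V\Delta>0,\qquad \partial_M\Delta<0. \tag{8}
$$

*If $V\le0$, the state is TSR for all $m$. If $V>0$, then $\Delta$ has exactly one zero $m=m_*(V,M)$, with TSR below it and SR above it. The function $m_*$ is analytic, with $\partial_Mm_*>0$ and $\partial_Vm_*<0$. It tends to $m_c(V)$ as $M\to0$, and it satisfies*

$$
-3V<m_*-\frac12-\frac{M^2}{2V}<\frac V2 . \tag{9}
$$

To prove Eq. (8), write

$$
2\Delta=(E_N^--E_N^+)-(E_D^+-E_N^+). \tag{10}
$$

The derivatives of $h$ with respect to $V$, $-M$ and $m$ are $O=s^2$, $sX$ and $-Z$. We show that, in each of these three variables, the first bracket has positive derivative and the second is nonincreasing.

*The duplicated cell.* Consider $H=h\otimes1+1\otimes h$ on $I\times I$ with Neumann conditions. Write the coordinates as $(y,y')$ and put $s'=\sin y'$. The operator commutes with the exchange $\mathcal S$ of the two copies and with $\Pi=\mathcal P\otimes\mathcal P$. A function in a joint symmetry sector is determined by its values on the triangle

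$$
Q=\{|y'|<y<\pi/2\},\qquad\text{on which } s\pm s'>0 .
$$

Use the spin basis

$$
|1\rangle=\tfrac{wu+uw}{\sqrt2},\quad |2\rangle=\tfrac{uu+ww}{\sqrt2},\quad |3\rangle=\tfrac{uu-ww}{\sqrt2},\quad |4\rangle=\tfrac{wu-uw}{\sqrt2},
$$

and abbreviate $[ij]=|i\rangle\langle j|+|j\rangle\langle i|$. Direct computation gives

$$
\begin{aligned}
sX\otimes1\pm1\otimes s'X&=(s\pm s')[12]+(s\mp s')[34],\\
Z\otimes1+1\otimes Z&=2[23],\\
Z\otimes1-1\otimes Z&=-2[14].
\end{aligned} \tag{11}
$$

The off-diagonal part of $H$ is therefore

$$
-M(s+s')[12]-2m[23]-M(s-s')[34].
$$

It is nonpositive on $Q$ and links all four components.

The edges $y'=y$ and $y'=-y$ are fixed by $\mathcal S$ and $\mathcal S\Pi$, respectively. The spin parts of both symmetries are diagonal in our basis. Each component therefore has a Neumann or Dirichlet condition on each edge. So $H$ is cooperative on $Q$ **in every symmetry sector**.

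Equation (11) also shows that $O_-=O\otimes1-1\otimes O$ has nonnegative entries on $Q$, not all zero, for each of the three operators $O$.

*First bracket.* The ground states of the sectors $\Pi=-1$, $\mathcal S=\pm1$ are

$$
\Psi_\pm=\psi_N^-\otimes\psi_N^+\pm\psi_N^+\otimes\psi_N^- .
$$

By (P1), each has a single sign on $Q$. That sign is positive for both, because their $uu$ components at $y'=0$ equal $u_N^-(y)u_N^+(0)>0$. Orthogonality of $\psi_N^+$ and $\psi_N^-$ then gives

$$
2\big(\langle O\rangle_{\psi_N^-}-\langle O\rangle_{\psi_N^+}\big)=\langle\Psi_+|O_-|\Psi_-\rangle=4\int_Q\Psi_+\cdot O_-\Psi_->0. \tag{12}
$$

By the Hellmann–Feynman theorem, the first bracket has positive derivative.

*Second bracket.* Add a wall $rB(y)$ to the Neumann problem, where $r\ge0$ and $B$ is the indicator function of $|y|>\pi/2-\varepsilon$. Let $\psi_r$ and $E_r$ be the ground state and its energy.

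The duplicated operator $H_r$ is still cooperative in each sector. The state $\Psi_r=\psi_r\otimes\psi_r$ is positive on $Q$, and $B_-=B(y)-B(y')\ge0$ there. First-order perturbation theory for $\psi_r$ can be written as

$$
\partial_r\langle O\rangle_{\psi_r}=-\big\langle O_-\Psi_r\big|(H_r-2E_r)^{-1}\big|B_-\Psi_r\big\rangle\le0. \tag{13}
$$

Both vectors are nonnegative on $Q$ and lie in the sector $\mathcal S=-1$, $\Pi=+1$. The spectrum of $H_r$ in that sector lies strictly above $2E_r$, so the inequality follows from (P2).

Thus $\langle O\rangle_{\psi_r}\le\langle O\rangle_{\psi_N^+}$, and $E_r-E_N^+$ is nonincreasing in $V$, $-M$ and $m$. Letting $r\to\infty$ and then $\varepsilon\to0$ sends $E_r$ to $E_D^+$ and preserves this monotonicity. This proves Eq. (8).

*Location of the zero.* Suppose that $\Delta=0$, and call the common energy $E$. With $z=\pi/2-y$, expand

$$
u_D^++w_D^+=\sum_{n\ge1}b_n\sin nz,\qquad u_N^-+w_N^-=\frac{c_0}2+\sum_{n\ge1}c_n\cos nz .
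$$

The odd harmonics make up $u$ and the even harmonics make up $w$. Extend the sequences by $b_{-n}=-b_n$ and $c_{-n}=c_n$. Both then solve

$$
\Big[n^2+\frac V2+(-1)^nm-E\Big]f_n-\frac M2(f_{n+1}+f_{n-1})+\frac V4(f_{n+2}+f_{n-2})=0. \tag{14}
$$

Each coefficient is the integral over $0<z<\pi/2$ of a positive component against $\frac4\pi\sin nz$ or $\frac4\pi\cos nz$. It follows that

$$
b_1,\ b_2,\ c_0,\ c_1>0,\qquad |c_2|<c_0,\qquad -b_1<b_3<3b_1. \tag{15}
$$

Multiply Eq. (14) for $c$ by $b_n$, subtract the same expression with $b$ and $c$ exchanged, and sum over $n\ge1$. Only boundary terms survive:

$$
V(2b_1c_1+b_2c_0)=2Mb_1c_0. \tag{16}
$$

By Eq. (15), this is impossible for $V\le0$. Since $\Delta<0$ at $m=0$, the state is then TSR for all $m$.

For $V>0$, eliminate $E$ between the $n=0$ equation for $c$ and the $n=1$ equation for $b$. Using Eq. (16) for $c_1/c_0$ gives

$$
2m=1+\frac{M^2}V-M\frac{b_2}{b_1}+V\Big[\frac{b_3-b_1}{4b_1}-\frac{c_2}{2c_0}\Big]. \tag{17}
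$$

The square bracket lies in $(-1,1)$, which proves the upper bound in Eq. (9).

For the lower bound, define $\tau\in(0,1]$ by $M(1-\tau^2)=2m\tau$. The function $\zeta=\tau u_D^+-w_D^+$ obeys

$$
(-\partial_y^2+Vs^2+m+\tau Ms-E)\zeta=M(1-\tau^2)(1-s)u_D^+\ge0,
$$

with $\zeta(0)>0$ and $\zeta(\pi/2)=0$. Trial states $(0,w)$ for $E_D^+$ show that the operator on the left is positive definite with Dirichlet conditions on $J$. Hence $\zeta\ge0$. Since $\sin2z\le2\sin z$, we get $b_2\le2\tau b_1$.

Put $K=M\tau\le M$, so that $2m=M^2/K-K$. Equation (17) now implies

$$
\frac{M^2}V-V<\frac{M^2}K+K\le\frac{2M^2}K .
$$

If $K\ge5V/2$, this would give $M^2<5V^2$, contradicting $M\ge K$. Therefore $Mb_2/b_1\le2K<5V$, and Eq. (17) yields the lower bound in Eq. (9).

*Existence of the zero.* At $M=0$,

$$
\Delta=\min\{m-m_c,\ (\epsilon_2-\epsilon_1)/2\}, \tag{18}
$$

where $\epsilon_2$ is the bottom of the second scalar band. Here we use the standard fact that the first Mathieu gap is open for $V>0$, with its lower edge state even about a site [18]. The trial function $\cos y$ gives $2m_c\le1+V/4$.

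The connected region $M\ge0$, $2m\ge1+V+M^2/V$ thus contains no zero of $\Delta$, and $\Delta>0$ on its edge $M=0$. So $\Delta>0$ for large $m$, and a zero exists by Eq. (4). Equation (8) and the implicit function theorem give its uniqueness, analyticity and monotonicity. Equation (18) gives its limit as $M\to0$. This proves Result 2.

In the single-band tight-binding model, the critical field at fixed $V$ does not depend on $M$ [8]. Result 2 shows that the full model behaves differently at every coupling strength. At fixed depth, any trivial insulator becomes topological at one value $M_*(V,m)$ and stays topological for all larger $M$.

#### 2. Back-action across the topological transition

Let $e(V,M)=\int E_1\,dq/2\pi$ be the atomic energy per particle. Define

$$
\theta=-\partial_Me=\langle sX\rangle,\qquad \delta=\delta_0+\xi\,\partial_Ve>0 .
$$

By Eq. (2), a steady state satisfies

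$$
a=\frac{\eta\theta}{\delta-i\kappa},\qquad |a|^2=\frac{M\theta}{2\delta}. \tag{19}
$$

We first extract the singularity of $e$ near a point with $\Delta=0$ and $M>0$. Near $q=\pi$, the two lowest levels are separated from all others. Their mean and the square of their difference are therefore analytic in $k^2$ and in the parameters [19].

By Result 1, we can write $(E_2-E_1)^2/4=\Delta^2+p^2$, where $p=vk+O(k^3)$ is an analytic change of variable. Here $v>0$ now denotes the analytic extension of the Dirac velocity.

Over $|p|<p_0$, the integral of $\sqrt{\Delta^2+p^2}$ is $-\Delta^2\ln|\Delta|$ plus an analytic function. The $O(p^2)$ part of $dk/dp$ contributes a twice continuously differentiable term. The rest of the Brillouin zone contributes an analytic term. Thus

$$
e=e_{\rm reg}+\frac{\Delta^2\ln|\Delta|}{2\pi v},\qquad e_{\rm reg}\in C^2. \tag{20}
$$

On the surface $\Delta=0$, define

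$$
\mu=-\frac{\partial_V\Delta}{\partial_M\Delta}>0,\qquad \chi_\parallel=-\big(\partial_V^2+2\mu\,\partial_V\partial_M+\mu^2\partial_M^2\big)e_{\rm reg}.
$$

These are the slope $dM_*/dV$ of the boundary and the finite susceptibility along its tangent.

**Result 3.** *Suppose that a steady state with $M>0$ and $\Delta=0$ satisfies*

$$
\delta^2\big[\kappa^2+(\delta-\xi\mu\theta)^2\big]>\kappa^2\xi^2M\theta\,\chi_\parallel . \tag{21}
$$

*Then every gapped steady state with sufficiently close field and parameters has an exponentially growing mode. No continuous branch of stable gapped states reaches this gap closing.*

To prove this, write $a=a_1+ia_2$ and $O_j=\partial h/\partial a_j$. Perturb a gapped steady state by $\delta a_j=x_je^{\lambda t}$ with $\lambda>0$. The linearized equation for $\rho$ changes $\langle O_i\rangle$ by $-\sum_j\chi_{ij}x_je^{\lambda t}$, where

$$
\chi_{ij}(\lambda)=\int\frac{dq}{2\pi}\sum_{n\ge2}\frac{2\omega_n(O_i)_{1n}(O_j)_{n1}}{\omega_n^2+\lambda^2},\qquad \omega_n=E_n-E_1 .
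$$

The matrix elements can be taken real, because $\mathcal P$ combined with complex conjugation preserves $q$, $h$ and $O_j$.

The field equation becomes $(\lambda+\kappa)\Omega x=S(\lambda)x$. Here $\Omega$ is the rotation by $\pi/2$, and $S=\delta\,\mathbb 1-\chi/2$ is symmetric. A mode exists when

$$
G(\lambda)\equiv(\lambda+\kappa)^2+\det S(\lambda)=0. \tag{22}
$$

Since $G\to+\infty$ as $\lambda\to\infty$, it suffices to show that $G(0)<0$.

The matrix $2S(0)$ is the Hessian of $\delta_0|a|^2+e$ in the $a$ plane. By Eq. (20),

$$
2S(0)=R+\frac{\ln|\Delta|}{\pi v}\,\nabla\Delta\,\nabla\Delta^{T},
$$

where $R$ extends continuously to $\Delta=0$. There, $R$ is the Hessian of $\delta_0|a|^2+e_{\rm reg}$ plus a multiple of $\nabla\Delta\nabla\Delta^T$. Taking the determinant gives

$$
4\det S(0)=\det R+\frac{\ln|\Delta|}{\pi v}\,(\Omega\nabla\Delta)^TR\,(\Omega\nabla\Delta). \tag{23}
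$$

Use radial and angular components in the $a$ plane. Equation (19) gives $\nabla V=(2\xi|a|,0)$ and $\nabla M=(M/|a|)(1,-\kappa/\delta)$. At the gapless state, therefore,

$$
\Omega\nabla\Delta=\frac{M\,\partial_M\Delta}{\delta|a|}\,\ell,\qquad \ell=(\kappa,\ \delta-\xi\mu\theta).
$$

The prefactor is nonzero by Eq. (8). Along $\ell$ we have $dV=2\xi|a|\kappa$ and $dM=\mu\,dV$, so

$$
\ell^TR\,\ell=2\delta|\ell|^2-4\xi^2|a|^2\kappa^2\chi_\parallel=\frac2\delta\big(\delta^2|\ell|^2-\kappa^2\xi^2M\theta\chi_\parallel\big).
$$

This is positive exactly when Eq. (21) holds. Equation (23) then gives $G(0)\to-\infty$ as the gapless state is approached, which proves Result 3.

The criterion can be settled in three cases.

**No dispersive shift.** For $\xi=0$, Eq. (21) holds on the entire boundary, for every loss rate.

**No loss.** For $\kappa=0$, it holds for every $\xi$ except where $\delta=\xi\mu\theta$. At such a point the changes of $V$ and $M$ cancel in $\Delta$ to first order.

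**Near the end of the boundary.** Fix $V_0>0$ and any $\xi,\kappa\ge0$, and follow the gapless steady states as $M\to0$. We claim that

$$
m=m_c(V_0)+\beta M^2+o(M^2), \tag{24}
$$

and that *Eq. (21) holds for small $M$ whenever $\beta>0$*. A positive $\beta$ means that the boundary leaves its endpoint toward $m>m_c$. This is the orientation found numerically in Refs. [7,8].

To prove the claim, note that $|\theta|\le1$ and Eq. (19) give $V\to V_0$, and hence $m\to m_c(V_0)$. Near this point and $q=\pi$, reduce $h$ analytically to its two lowest levels [19]. The reduction respects $k\to-k$, $M\to-M$ and the reality property used above. The half-splitting is therefore the length of the vector

$$
d=(d_z,d_x)=(\Delta+Ak^2,\ CMk),
$$

with $A$ and $C$ analytic and even in both $k$ and $M$. The scalar band edges have nonzero curvature [18], so $A>0$.

On $\Delta=0$ we have $|d|\ge Ak^2$, and hence $M^{-1}\partial_M|d|$ is uniformly bounded. Dominated convergence gives

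$$
\theta/M\to\chi_0\equiv-\int\frac{dq}{2\pi}\,\partial_M^2E_1\Big|_{M=0}\ge0 .
$$

Expand $\Delta=0$, using $\partial_m\Delta=1$ at the endpoint and $V-V_0=\xi M\theta/2\delta$. This gives Eq. (24) with

$$
\beta=-\partial_{M^2}\Delta-\frac{\xi\chi_0}{2\delta}\,\partial_V\Delta .
$$

Since $\partial_V\Delta\ge0$, the condition $\beta>0$ implies that $M\mu$ has a finite limit $\nu$, with $0\le\xi\chi_0\nu<\delta$.

Now let $\partial=M\partial_V+M\mu\,\partial_M$, with its coefficients held fixed. Along this tangent line $\Delta$ vanishes to second order. The second difference quotients of $E_1$ at fixed $M>0$ are thus bounded uniformly in $k$, and

$$
M^2\chi_\parallel=-\int\frac{dq}{2\pi}\,\partial^2E_1 .
$$

We have $\partial d_z=O(k^2)$ and $\partial d_x=O(k)$, uniformly as $M\to0$. It follows that

$$
\partial^2|d|=\frac{(d_z\partial d_x-d_x\partial d_z)^2}{|d|^3}+\frac{d\cdot\partial^2d}{|d|}
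$$

is uniformly bounded. Dominated convergence gives $M^2\chi_\parallel\to\nu^2\chi_0$. Therefore

$$
\xi^2M\theta\chi_\parallel\to(\xi\chi_0\nu)^2<\delta^2,\qquad \xi\mu\theta\to\xi\chi_0\nu<\delta,
$$

and Eq. (21) follows.

For $\xi=0$ we can also describe the transition globally. The steady states are the stationary points of

$$
\Phi_g(M)=\frac{M^2}{2g}+e(V_0,M),\qquad g=\frac{2\eta^2\delta_0}{\delta_0^2+\kappa^2}. \tag{25}
$$

At such a point, $\Phi_g$ is the total mean-field energy per atom, and the photon number is $NM^2/2g\delta_0$.

**Result 4.** *Let $\xi=0$ and $V_0>0$. A gapped steady state has a growing mode if and only if $\Phi_g''<0$. For $m\le m_c$, every superradiant steady state is TSR. For every $m>m_c$, there is a unique $g_t$ at which the lowest-energy steady state becomes TSR. At $g_t$ it jumps from some $M_-<M_*$ to some $M_+>M_*$. Stable trivial and topological states coexist on an open interval around $g_t$.*

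Here "stable" means that there is no growing mode. The value $M_-=0$ is allowed, and corresponds to a direct jump from the normal insulator.

For the first statement, Eq. (22) reduces to

$$
G(\lambda)=(\lambda+\kappa)^2+\delta_0^2-\tfrac12\delta_0\chi_{11}(\lambda),
$$

and it extends to complex $\lambda$ with $\mathrm{Re}\,\lambda>0$. There, $\mathrm{Im}\,G$ has the sign of $\mathrm{Im}\,\lambda$, so every zero is real. On the positive real axis $G$ increases strictly from $G(0)=(\delta_0^2+\kappa^2)\,g\,\Phi_g''$. This proves the stability criterion. The statement for $m\le m_c$ follows from Result 2.

For $m>m_c$, Eqs. (8) and (20) give

$$
\Phi_g(M_*+\varepsilon)+\Phi_g(M_*-\varepsilon)-2\Phi_g(M_*)=\frac{(\partial_M\Delta)^2}{\pi v}\,\varepsilon^2\ln|\varepsilon|+O(\varepsilon^2)<0
$$

for small $\varepsilon\neq0$. So $M_*$ is never a local minimum. Consider

$$
F(g)=\min_{M\ge M_*}\Phi_g-\min_{0\le M\le M_*}\Phi_g .
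$$

Subtract $M_*^2/2g$ inside both minima. The first is then nonincreasing in $g$ and the second is nondecreasing. They cannot both be constant on an interval, since $M_*$ would then be a global minimum. Thus $F$ is continuous and strictly decreasing.

For $g<M_*$, all stationary points have $M=g\theta<M_*$, so $F>0$. For large $g$ we have $F<0$, because $e\le E_D^+\to-\infty$ as $M\to\infty$.

At the unique zero $g_t$, both minima are global, so both lie strictly below $\Phi_{g_t}(M_*)$. This barrier persists for nearby $g$ and leaves a local minimum on each side of $M_*$. This proves Result 4.

### C. Robustness

#### 1. Temperature and atom number

The jump in Result 4 survives at low temperature. Replace $e$ by the free energy per atom at fixed filling. This function has Lipschitz constant at most 1 in $M$ and tends to $e$ as $T\to0$. The convergence is therefore uniform on bounded intervals.

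Choose $g_1<g_t<g_2$ such that $\Phi_g(M_*)>\min\Phi_g$ on $[g_1,g_2]$. This inequality persists at small $T$, as do $F(g_1)>0$ and $F(g_2)<0$. The minimizer thus passes from one side of $M_*$ to the other without taking that value.

Higher temperature or a short chain cuts off the logarithm in Eq. (20). Since $dM/dg=M/(g^2\Phi_g'')$, a dip of $\Phi_g''$ that remains positive produces a peak in the photon-number derivative. This is consistent with the peak reported for 80 sites at finite temperature in Ref. [8].

An array of identical tubes changes only $N$ in the definitions of $\eta$ and $\xi$, so all the results apply to it.

#### 2. Lattice profile and boundaries

Result 1 and Eq. (8) do not use the sinusoidal form of the potentials. They hold if $s^2$ is replaced by an even $\pi$-periodic function and $s$ by an odd $\pi$-antiperiodic function, provided both are continuous and strictly increasing on $[0,\pi/2]$.

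The two phases also differ at a boundary. Take $L\ge2$ cells, terminated midway between sites by the condition $\partial_n\psi=-r\psi$. For $r=0$ and $r=\infty$, the eigenstates are the mirror-even and mirror-odd states of a ring of $2L$ cells. The mirror is $\mathcal{PT}:y\to\pi-y$.

In the lowest band of the ring, each of the $L-1$ pairs $\pm q$ supplies one state of each kind. The $q=0$ state is mirror-even. The $q=\pi$ state is mirror-even in the TSR phase and mirror-odd in the SR phase. The numbers of levels below the gap are therefore:

| Phase | $r=0$ | $r=\infty$ |
|---|---|---|
| SR | $L$ | $L$ |
| TSR | $L+1$ | $L-1$ |

Each level is continuous and nondecreasing in $r$. As the wall hardens, exactly two levels cross the whole gap in the TSR phase. No level enters the gap in the SR phase.

## IV. Summary

We have determined the topological phase boundary of a Fermi gas in a cavity-generated Raman lattice with all bands retained. For nonzero Raman amplitude, the half-filled gas is insulating except on one analytic surface, where it has a single Dirac cone. Raman coupling always favors the topological phase, and lattice depth always opposes it. The critical field is $1/2+M^2/2V+O(V)$, uniformly in $M$.

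At zero temperature, cavity feedback destabilizes the states near the gap closing whenever Eq. (21) holds. This covers the whole boundary for $\xi=0$, all points with $\delta\ne\xi\mu\theta$ for $\kappa=0$, and the vicinity of the endpoint for any $\xi$ and $\kappa$ when $\beta>0$. For $\xi=0$, the transition is first order and bistable for every $m>m_c$. Its signature is then a jump in the cavity output.

The analysis treats the cavity as a mean field, assumes equilibrium atomic occupations in the steady state, and omits contact interactions. We have not evaluated Eq. (21) or the size of the jump for the numerical parameters of Ref. [8]. The order of the transition where Eq. (21) fails remains open.
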